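\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title[$C^{*}$-embedding in first countable spaces]
{$C^{*}$-embedding in first countable spaces:\\ the exact strength of Ohta's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohta asked whether a first countable Tychonoff space can have a
$C^{*}$-embedded subset which is not $C$-embedded. Such a space was known to
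exist if $\mathfrak{b}=\mathfrak{s}=\cc$, and known not to exist after
supercompact many random reals have been added.

We determine exactly when it exists. Every $C^{*}$-embedded subset of every
first countable Tychonoff space is $C$-embedded iff the Cantor cube $2^{\cc}$
carries a real function which is sequentially continuous but not continuous.
The same criterion governs the smaller class of zero-dimensional Moore spaces
and the larger class of sequential spaces. Consequently there is an example
whenever $\cc$ lies below every weakly inaccessible cardinal, and the absence
of examples is equiconsistent with a measurable cardinal. We also prove a
companion theorem on $P$-embedding, and we show that the analogous problem for
discrete-valued functions has a metrizable counterexample in ZFC.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{A short overview}

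We find the set-theoretic content of the following assertion.
\begin{equation}
\begin{gathered}
\text{Every $C^{*}$-embedded subset of a first countable}\\
\text{Tychonoff space is $C$-embedded.}
\end{gathered}
\tag{$\ast$}
\end{equation}
Whether ($\ast$) can fail is a problem of Ohta (\cite{Ohta}), and the first
question on the list of Ohta and Yamazaki (\cite{OhtaYamazaki}; see also
\cite[1.3]{Karlova} and \cite{DHMV}). Two earlier results bear on it most
directly. Kulesza, Levy and Nyikos (\cite{KLN}) constructed an
Isbell--Mr\'{o}wka space which refutes ($\ast$) when
$\mathfrak{b}=\mathfrak{s}=\cc$. Barman, Dow and Pichardo-Mendoza (\cite{BDP})
proved that ($\ast$) holds after the addition of supercompact many random
reals. Thus ($\ast$) is independent of ZFC, granted a supercompact cardinal.
These results do not say whether any large cardinal is needed, and they leave
($\ast$) undecided in many familiar models.

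Our main result, Theorem \ref{Thm:main}, is that ($\ast$) \emph{is equivalent
in ZFC to the statement that $\cc$ is a sequential cardinal}. It follows that
a large cardinal is needed, and that the right one is a measurable cardinal.

The essential construction occupies Section \ref{Sec:graphs}. There we convert
any extension problem for sequentially continuous functions, on any space
whatever, into an equivalent extension problem for continuous functions on a
zero-dimensional Moore space. In Section \ref{Sec:sub} we work in the opposite
direction, using a submeasure to assemble many bounded extensions into one
unbounded extension. The use of a measure on a power set for such purposes is
due to Nyikos (\cite{Nyikos}), and it is also how examples of
Isbell--Mr\'{o}wka type are excluded in \cite{KLN} under the Product Measure
Extension Axiom. The two directions meet in Section \ref{Sec:main}, which
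contains the main theorem and its consequences. Section \ref{Sec:P} treats maps
into Banach spaces, and Section \ref{Sec:disc} removes Martin's Axiom from an
example in \cite{KLN} concerning maps into discrete spaces.

Our references for general topology are \cite{Engelking} and \cite{GJ}, and our
reference for set theory is \cite{Jech}.

\subsection{Terminology}

We work in ZFC, and we assume no separation axioms unless they are mentioned.
We write $\II$ for $[0,1]$, $\chi_{A}$ for the characteristic function of $A$,
and $\delta_{\alpha}$, $\alpha\in D$, for the unit vectors of $\ell_{1}(D)$. The
power set $\PP(T)$ is identified with $2^{T}\subseteq\II^{T}$, and products
carry the product topology.

\begin{definition}
A subset $S$ of a space $X$ is \emph{$C^{*}$-embedded} (\emph{$C$-embedded}) if
every bounded continuous (every continuous) real function on $S$ extends
continuously over $X$. It is \emph{$P^{\kappa}$-embedded} if every continuous
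map from $S$ into a Banach space of density at most $\kappa$ extends
continuously over $X$, and \emph{$P$-embedded} if this is so for all $\kappa$.
\end{definition}

An extension can always be truncated, so on a $C^{*}$-embedded set every
continuous map into $\II$ has an extension into $\II$.

A map is \emph{sequentially continuous} if it preserves limits of sequences. A
space is \emph{sequential} if its sequentially closed subsets are closed. First
countable spaces are sequential, and on a sequential space every sequentially
continuous map is continuous. A \emph{Moore space} is a regular $T_{1}$-space
with a \emph{development}, that is, a sequence of open covers whose stars at
each point form a neighborhood base. A space is \emph{zero-dimensional} if its
clopen sets form a base. Zero-dimensional Moore spaces are first countable and
Tychonoff.

\begin{definition}
A cardinal $\kappa$ is \emph{sequential} if some sequentially continuous
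function $2^{\kappa}\to\RR$ is not continuous.
\end{definition}

The study of these cardinals began with Mazur (\cite{Mazur}). They have a
measure-theoretic description.

\begin{definition}
A \emph{diffuse submeasure} on a set $T$ is a monotone subadditive function
$\nu:\PP(T)\to[0,\infty)$ such that
\begin{enumerate}
\item $\nu(T)>0$, and $\nu(A)=0$ for every finite $A$;
\item $\nu(A_{n})\to0$ whenever the sets $A_{n}$ decrease to $\emptyset$.
\end{enumerate}
In other words, it is a nonzero Maharam submeasure on $\PP(T)$ which vanishes
on points.
\end{definition}

\begin{theorem}[\cite{BGJ}, \cite{BalcarHusek}]\label{Thm:BGJ}
An infinite cardinal is sequential iff it carries a diffuse submeasure.
\end{theorem}

\section{Moore spaces built from graphs\label{Sec:graphs}}

The sequentially continuous maps on a space $Z$ may be viewed as the continuous
maps on a sum of convergent sequences which take equal values at certain pairs
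of points (\cite{Franklin}). Identifying the points of each pair would destroy
first countability. The classical alternative, used to produce regular spaces
with only constant functions (\cite{Hewitt}, \cite{Herrlich}), is to join the
two points by a space on which no continuous function separates them. That
would destroy complete regularity. We retain both properties by replacing each
point with uncountably many copies and enforcing the equality at all but
countably many of them.

\subsection{Mr\'{o}wka's space and its added point}

For an almost disjoint family $\mathcal{A}$ of infinite subsets of $\omega$,
the space $\Psi(\mathcal{A})$ is the set $\omega\cup\mathcal{A}$, in which the
points of $\omega$ are isolated and $a\in\mathcal{A}$ has the basic
neighborhoods $\{a\}\cup(a\smallsetminus m)$, $m\in\omega$. It is locally
compact and Hausdorff, and $\mathcal{A}$ is closed and discrete in it. If
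$\mathcal{A}$ is infinite and maximal then $\mathcal{A}$ is uncountable and
$\Psi(\mathcal{A})$ is pseudocompact (\cite[5I]{GJ}).

\begin{theorem}[Mr\'{o}wka \cite{Mrowka}]
There is an infinite maximal almost disjoint family $\mathcal{A}$ on $\omega$
for which $\beta\Psi(\mathcal{A})$ is the one-point compactification of
$\Psi(\mathcal{A})$.
\end{theorem}

Fix such a family, put $M=\Psi(\mathcal{A})$, and write
$\beta M=M\cup\{\infty\}$. Fix also an uncountable set $R$ and an enumeration
without repetitions
\[
\mathcal{A}=\{a_{r}^{i}:r\in R,\ i\in\{0,1\}\}.
\]

\begin{lemma}\label{Lem:limit}
A continuous map $f$ from $M$ into a metric space extends continuously over
$M\cup\{\infty\}$. For each $\varepsilon>0$, only finitely many
$a\in\mathcal{A}$ have $f(a)$ at distance $\varepsilon$ or more from
$f(\infty)$. Hence $f(a)=f(\infty)$ for all but countably many
$a\in\mathcal{A}$.
\end{lemma}

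\begin{proof}
The range of $f$ is a pseudocompact metric space, hence compact, so $f$ extends
over $\beta M$. The points whose images are at distance $\varepsilon$ or more
from $f(\infty)$ form a compact subset of $M$, and such a set meets
$\mathcal{A}$ in a finite set.
\end{proof}

\begin{lemma}\label{Lem:damp}
Let $u:R\to\RR$ be such that $\{r:|u(r)|\geq\varepsilon\}$ is finite for every
$\varepsilon>0$. Then there is a continuous $h:M\to\RR$ with
$h(a_{r}^{0})=u(r)$ and $h(a_{r}^{1})=0$ for all $r\in R$.
\end{lemma}

\begin{proof}
These equations, together with $h(\infty)=0$, define a continuous function on
the closed subset $\mathcal{A}\cup\{\infty\}$ of $\beta M$. Apply Tietze's
theorem.
\end{proof}

\subsection{The space $X(Y,E)$}

By a \emph{graph} we mean a pair $(Y,E)$, where $Y$ is an ultrametric space and
$E$ is a set of ordered pairs $e=(e_{0},e_{1})$ of distinct points of $Y$, such
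that every point of $Y$ occurs in some pair. We call $e$ an \emph{edge} and
$e_{0},e_{1}$ its \emph{ends}. The closed ball of radius $2^{-m}$ about $y$ is
written $B_{m}(y)$. For fixed $m\in\omega$, these balls partition $Y$ into open
sets.

\begin{definition}
The space $X(Y,E)$ is the disjoint union $(Y\times R)\cup(E\times\omega)$. The
points of $E\times\omega$ are isolated, and $(y,r)\in Y\times R$ has the basic
neighborhoods
\[
N_{m}(y,r)=\bigl(B_{m}(y)\times\{r\}\bigr)\cup
\bigcup_{i\in\{0,1\}}
\{(e,n):e_{i}\in B_{m}(y),\ n\in a_{r}^{i}\smallsetminus m\},\quad m\in\omega.
\]
\end{definition}

The sets $N_{m}(y,r)$ decrease with $m$, and $N_{m}(y',r)=N_{m}(y,r)$ whenever
$y'\in B_{m}(y)$. So the definition does give a topology, and these sets are
open in it.

\begin{proposition}\label{Prop:Moore}
$X(Y,E)$ is a zero-dimensional Moore space.
\end{proposition}

\begin{proof}
A point $(e,n)$ lies in no set $N_{m}(y,r)$ with $m>n$. Hence $\{(e,n)\}$ is
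clopen and $\bigcap_{m}N_{m}(y,r)=\{(y,r)\}$, so the space is $T_{1}$.

To see that $N_{m}(y,r)$ is closed, take $(y',r')\in Y\times R$ outside it. If
$r'\neq r$, choose $k$ with $a_{r}^{i}\cap a_{r'}^{j}\subseteq k$ for all
$i,j\in\{0,1\}$. Then $N_{k}(y',r')$ misses $N_{m}(y,r)$. If $r'=r$ then
$B_{m}(y')$ misses $B_{m}(y)$, and we choose $k\geq m$ with
$a_{r}^{0}\cap a_{r}^{1}\subseteq k$. A common point of $N_{m}(y,r)$ and
$N_{k}(y',r)$ would have the form $(e,n)$, where $e_{i}\in B_{m}(y)$,
$e_{j}\in B_{k}(y')$, $n\in a_{r}^{i}\cap a_{r}^{j}$ and $n\geq k$. The first
two conditions force $i\neq j$, and the last two then contradict the choice of
$k$. Thus the space is zero-dimensional, and in particular regular.

Let $\mathcal{G}_{m}$ consist of all sets $N_{m}(y,r)$ and all singletons from
$E\times\omega$. The only member of $\mathcal{G}_{m}$ containing $(y,r)$ is
$N_{m}(y,r)$, and for $m>n$ the only member containing $(e,n)$ is $\{(e,n)\}$.
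So the covers $\mathcal{G}_{m}$ form a development.
\end{proof}

Each edge $e$ carries a copy of $M$. Define $j_{e}:M\to X(Y,E)$ by
\[
j_{e}(n)=(e,n),\qquad j_{e}(a_{r}^{i})=(e_{i},r),
\]
and let $M_{e}=(\{e_{0},e_{1}\}\times R)\cup(\{e\}\times\omega)$ be its range.

\begin{lemma}\label{Lem:edge}
The map $j_{e}$ is an embedding, and $M_{e}$ is closed.
\end{lemma}

\begin{proof}
The map is one-one because $e_{0}\neq e_{1}$. As soon as $B_{m}(e_{i})$ omits
$e_{1-i}$, the preimage of $N_{m}(e_{i},r)$ is
$\{a_{r}^{i}\}\cup(a_{r}^{i}\smallsetminus m)$, so $j_{e}$ is an embedding. If
$y$ is not an end of $e$ then some $B_{m}(y)$ omits both ends, and
$N_{m}(y,r)$ misses $M_{e}$.
\end{proof}

\subsection{The continuous maps on $X(Y,E)$}

Call a map $\varphi$ on $Y$ \emph{balanced} if $\varphi(e_{0})=\varphi(e_{1})$
for every edge $e$. In this subsection $L$ is a metric space.

\begin{lemma}\label{Lem:lift}
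Let $\varphi:Y\to L$ be continuous and balanced. Then the map $F:X(Y,E)\to L$
given by $F(y,r)=\varphi(y)$ and $F(e,n)=\varphi(e_{0})$ is continuous, and it
is constant on each $M_{e}$.
\end{lemma}

\begin{proof}
Because $\varphi$ is balanced, $F$ is constant on $M_{e}$ and maps $N_{m}(y,r)$
into $\varphi[B_{m}(y)]$.
\end{proof}

Conversely, the values at the added points turn any continuous map on $X(Y,E)$
into a balanced one on $Y$.

\begin{lemma}\label{Lem:descend}
Let $F:X(Y,E)\to L$ be continuous. Then there is a continuous balanced
$\varphi:Y\to L$ such that $\varphi(e_{0})=(F\circ j_{e})(\infty)$ for every
edge $e$.
\end{lemma}

\begin{proof}
Let $y\in Y$, and let $e$ be an edge having $y$ as an end. By Lemmas
\ref{Lem:limit} and \ref{Lem:edge}, $F(y,r)=(F\circ j_{e})(\infty)$ for all but
countably many $r$. Since $R$ is uncountable, this value does not depend on the
choice of $e$, and we call it $\varphi(y)$. Then $\varphi$ is balanced. Suppose
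$y_{k}\to y$ in $Y$. There is a single $r$ for which $F(y,r)=\varphi(y)$ and
$F(y_{k},r)=\varphi(y_{k})$ for all $k$. As $(y_{k},r)\to(y,r)$, we get
$\varphi(y_{k})\to\varphi(y)$.
\end{proof}

\subsection{Transferring an extension problem}\label{Sub:transfer}

Let $Z$ be any space, and let $\Sigma$ be the set of continuous maps
$\sigma:\omega+1\to Z$, with the discrete topology. Put
\[
Y_{Z}=\Sigma\times(\omega+1),\qquad \pi(\sigma,k)=\sigma(k).
\]
A map $g$ on $Z$ is sequentially continuous iff $g\circ\pi$ is continuous on
$Y_{Z}$. The constant sequences show that $\pi^{-1}(z)$ is infinite for every
$z\in Z$.

Now let a family $(z_{\alpha})_{\alpha\in D}$ of points of $Z$ be given. Form
$Y$ by adding to $Y_{Z}$ three new isolated points $p_{\alpha}$, $q_{\alpha}$,
$t_{\alpha}$ for each $\alpha\in D$, and extend $\pi$ by sending all three to
$z_{\alpha}$. To get a compatible ultrametric on $Y$, place $(\sigma,k)$ and
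$(\sigma,l)$ at distance $2^{-k}$ when $k<l\leq\omega$, and all other pairs of
distinct points at distance $2$. Let $E$ consist of
\begin{itemize}
\item all pairs $(y,y')$ of distinct points of
$Y_{Z}\cup\{t_{\alpha}:\alpha\in D\}$ with $\pi(y)=\pi(y')$, and
\item all pairs $(p_{\alpha},q_{\alpha})$ and $(q_{\alpha},t_{\alpha})$.
\end{itemize}
Then $(Y,E)$ is a graph, and the continuous balanced maps on $Y$ are precisely
the maps $g\circ\pi$ with $g$ sequentially continuous. Put
\[
X=X(Y,E),\qquad S_{\alpha}=M_{(p_{\alpha},q_{\alpha})},\qquad
S=\bigcup_{\alpha\in D}S_{\alpha}.
\]
We call $(X,S)$ the \emph{Moore pair} of $Z$ and $(z_{\alpha})$. If $f$ maps
$S_{\alpha}$ continuously into a metric space, we write $f(\infty_{\alpha})$
for its value at the added point of $S_{\alpha}\cong M$.

\begin{theorem}\label{Thm:transfer}
Let $(X,S)$ be the Moore pair of $Z$ and $(z_{\alpha})_{\alpha\in D}$.
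\begin{enumerate}
\item $X$ is a zero-dimensional Moore space, $S$ is closed in $X$, and $S$ is
the topological sum of the $S_{\alpha}$.
\item For every continuous map $F$ from $X$ into a metric space $L$ there is a
sequentially continuous $g:Z\to L$ with $g(z_{\alpha})=F(\infty_{\alpha})$ for
all $\alpha$.
\item A continuous $f:S\to\RR$ extends continuously over $X$ iff there is a
sequentially continuous $g:Z\to\RR$ with $g(z_{\alpha})=f(\infty_{\alpha})$ for
all $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The neighborhood $N_{0}(y,r)$ meets $S_{\alpha}$ only when $y$ is
$p_{\alpha}$ or $q_{\alpha}$. Hence the $S_{\alpha}$ form a discrete family.
The rest is Proposition \ref{Prop:Moore} and Lemma \ref{Lem:edge}.

(2) The map $\varphi$ of Lemma \ref{Lem:descend} has the form $g\circ\pi$ with
$g$ sequentially continuous, and
$g(z_{\alpha})=\varphi(p_{\alpha})=F(\infty_{\alpha})$.

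(3) The condition is necessary by (2). Suppose that $g$ is given. Lemma
\ref{Lem:lift}, applied to $g\circ\pi$, yields a continuous function on $X$
with the constant value $f(\infty_{\alpha})$ on each $S_{\alpha}$. After
subtracting its restriction from $f$, we may assume that $f(\infty_{\alpha})=0$
for all $\alpha$.

Let $S_{\alpha}'=M_{(q_{\alpha},t_{\alpha})}$. These sets are pairwise
disjoint, and $S_{\alpha}'\cap S=\{q_{\alpha}\}\times R$. By Lemma
\ref{Lem:limit}, the function $r\mapsto f(q_{\alpha},r)$ satisfies the
hypothesis of Lemma \ref{Lem:damp}. So there is a continuous
$h_{\alpha}:S_{\alpha}'\to\RR$ which agrees with $f$ on $\{q_{\alpha}\}\times R$
and vanishes on $\{t_{\alpha}\}\times R$. Define $F:X\to\RR$ to be $f$ on $S$,
$h_{\alpha}$ on $S_{\alpha}'$, and $0$ elsewhere.

We check that $F$ is continuous at each point $(y,r)$ of $Y\times R$. If $y$ is
$p_{\alpha}$ or $q_{\alpha}$ then $N_{0}(y,r)$ lies in the union of the two
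closed sets $S_{\alpha}$ and $S_{\alpha}'$, on each of which $F$ is continuous.
If $y=t_{\alpha}$ then $F$ is continuous on $S_{\alpha}'$, and it vanishes both
at $(y,r)$ and on $N_{0}(y,r)\smallsetminus S_{\alpha}'$. If $y\in Y_{Z}$ then
$F$ vanishes on $N_{0}(y,r)$, because none of the edges
$(p_{\alpha},q_{\alpha})$ and $(q_{\alpha},t_{\alpha})$ has an end in $Y_{Z}$.
\end{proof}

\section{Extensions from a submeasure\label{Sec:sub}}

We now show how a diffuse submeasure produces unbounded extensions.
\emph{In this section $\nu$ is a diffuse submeasure on a set $T$}, and a set is
\emph{null} if its submeasure is $0$.

\subsection{Submeasure facts}

\begin{lemma}\label{Lem:facts}
The submeasure $\nu$ is countably subadditive, and it tends to $0$ along every
sequence of pairwise disjoint sets. Hence every disjoint family of non-null
sets is countable.
\end{lemma}

\begin{proof}
Given sets $A_{n}$, put
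$C_{k}=\bigcup_{n}A_{n}\smallsetminus\bigcup_{n<k}A_{n}$. The $C_{k}$ decrease
to $\emptyset$, and $\nu(\bigcup_{n}A_{n})\leq\sum_{n<k}\nu(A_{n})+\nu(C_{k})$.
If the $A_{n}$ are disjoint then $A_{k}\subseteq C_{k}$.
\end{proof}

For a measure, the next lemma would be proved with independent sets. For a
submeasure we use the characters of a compact group instead. The lemma is
related to Veli\v{c}kovi\'{c}'s theorem that an atomless Maharam algebra adds a
splitting real (\cite{Velickovic}).

\begin{lemma}\label{Lem:apart}
If $|T|\leq\cc$ then there are $\varepsilon\in(0,1]$ and sets
$A_{n}\subseteq T$, $n\in\omega$, such that
$\nu(A_{m}\bigtriangleup A_{n})\geq\varepsilon$ whenever $m\neq n$.
\end{lemma}

\begin{proof}
We may assume $T\subseteq2^{\omega}$. Let $\eta>0$. Since points are null,
every point of $2^{\omega}$ has a neighborhood $U$ with $\nu(U\cap T)<\eta$. By
compactness, every subset of $T$ is a disjoint union of finitely many sets of
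submeasure less than $\eta$.

If the lemma were false, the group $(\PP(T),\bigtriangleup)$ would be totally
bounded in the invariant pseudometric $\nu(A\bigtriangleup B)$. Its Hausdorff
completion would be a compact abelian group of exponent $2$, nontrivial because
$\nu(T)>0$. Such a group has a nontrivial continuous character $\gamma$, whose
values are $\pm1$. By continuity there is $\eta>0$ such that $\gamma(A)=1$
whenever $\nu(A)<\eta$. The first paragraph then gives $\gamma(A)=1$ for all
$A\subseteq T$. So $\gamma$ is trivial on a dense subgroup, a contradiction.
\end{proof}

\subsection{Convergence in submeasure}

For $u,v\in\II^{T}$ put
\[
d(u,v)=\inf\bigl\{\eta>0:\nu(\{t:|u(t)-v(t)|>\eta\})\leq\eta\bigr\}.
\]
Since $\nu$ is monotone and subadditive, $d$ is a pseudometric. Note that
$d(\chi_{A},\chi_{B})=\min\{1,\nu(A\bigtriangleup B)\}$.

\begin{definition}
A space $X$ is \emph{adapted to $\nu$} if, for every family of continuous
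functions $F_{t}:X\to\II$, $t\in T$, the map
$\Phi:x\mapsto(F_{t}(x))_{t\in T}$ is continuous from $X$ into $(\II^{T},d)$.
\end{definition}

\begin{lemma}\label{Lem:adapted}
A space $X$ is adapted to $\nu$ in each of the following cases.
\begin{enumerate}
\item $X$ is sequential.
\item For some cardinal $\kappa$, every union of fewer than $\kappa$ null sets
is null, and every point of $X$ has a neighborhood base of size less than
$\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $x_{k}\to x$ and $\eta>0$. The sets
$\bigcup_{k\geq n}\{t:|F_{t}(x_{k})-F_{t}(x)|>\eta\}$ decrease to $\emptyset$,
so $d(\Phi(x_{k}),\Phi(x))\leq\eta$ for large $k$. Thus $\Phi$ is sequentially
continuous.

(2) Let $\mathcal{U}$ be a base at $x$ of size less than $\kappa$, and let
$\eta>0$. The sets
\[
T_{U}=\{t:|F_{t}(x')-F_{t}(x)|\leq\eta\text{ for all }x'\in U\},\quad
U\in\mathcal{U},
\]
cover $T$. Take a maximal disjoint family of non-null sets, each contained in
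some $T_{U}$. It is countable by Lemma \ref{Lem:facts}. The complement of its
union meets each $T_{U}$ in a null set, and is therefore null. So countably
many $T_{U}$ cover $T$ up to a null set, and finitely many of them cover $T$ up
to a set of submeasure at most $\eta$. For $x'$ in the intersection of the
corresponding neighborhoods we have $d(\Phi(x'),\Phi(x))\leq\eta$.
\end{proof}

\begin{proposition}\label{Prop:positive}
If $|T|\leq\cc$ and $X$ is adapted to $\nu$, then every $C^{*}$-embedded subset
of $X$ is $C$-embedded.
\end{proposition}

\begin{proof}
Take $\varepsilon$ and $A_{n}$ from Lemma \ref{Lem:apart}, and define
\[
w(u)=\sum_{n\in\omega}n\Bigl(1-\frac{3}{\varepsilon}\,d(u,\chi_{A_{n}})\Bigr)^{+},
\quad u\in\II^{T}.
\]
On any ball of radius $\varepsilon/6$, all but at most one of the summands
vanish. So $w$ is nonnegative and $d$-continuous, and $w(\chi_{A_{n}})=n$.

Let $S$ be $C^{*}$-embedded in $X$, and let $f:S\to\RR$ be continuous. Fix
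$i\in\{0,1\}$. The intervals $J_{n}^{i}=[2n+i,2n+i+1]$, $n\in\omega$, form a
discrete family. So for each $t\in T$ there is a continuous
$b_{t}^{i}:\RR\to\II$ having the constant value $\chi_{A_{n}}(t)$ on each
$J_{n}^{i}$. Extend $b_{t}^{i}\circ|f|$ to a continuous $F_{t}^{i}:X\to\II$,
and put $\Phi^{i}(x)=(F_{t}^{i}(x))_{t\in T}$. Because $X$ is adapted to $\nu$,
the positive function
\[
H=2+2\,w\circ\Phi^{0}+2\,w\circ\Phi^{1}
\]
is continuous on $X$.

If $s\in S$ then $|f(s)|$ lies in some $J_{n}^{i}$, whence
$\Phi^{i}(s)=\chi_{A_{n}}$ and $H(s)\geq2n+2\geq|f(s)|$. Therefore $f/H$ is
bounded on $S$ and has a continuous extension $G$ over $X$. The product $GH$
extends $f$.
\end{proof}

\section{When $C^{*}$-embedded sets are $C$-embedded\label{Sec:main}}

It remains to choose the space $Z$ to which Theorem \ref{Thm:transfer} is
applied. A Tychonoff cube is the natural choice, for it has enough coordinates
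to extend every bounded function, and its compactness rules out continuous
extensions of the unbounded ones.

\subsection{The test pair}

For an infinite cardinal $\kappa$ let $Q_{\kappa}=\II^{\PP(\kappa)}$, and
define $z_{\alpha}\in Q_{\kappa}$, $\alpha\in\kappa$, by
\[
z_{\alpha}(A)=\chi_{A}(\alpha),\quad A\subseteq\kappa.
\]
Let $(X^{(\kappa)},S^{(\kappa)})$ be the Moore pair of $Q_{\kappa}$ and
$(z_{\alpha})_{\alpha\in\kappa}$.

\begin{lemma}\label{Lem:test}
$S^{(\kappa)}$ is $C^{*}$-embedded in $X^{(\kappa)}$.
\end{lemma}

\begin{proof}
It is enough to extend a continuous $f:S^{(\kappa)}\to\II$. Binary expansions
provide sets $A_{k}\subseteq\kappa$ with
$f(\infty_{\alpha})=\sum_{k\geq1}2^{-k}\chi_{A_{k}}(\alpha)$ for all $\alpha$.
The function $g(z)=\sum_{k\geq1}2^{-k}z(A_{k})$ is continuous on $Q_{\kappa}$,
and $g(z_{\alpha})=f(\infty_{\alpha})$. Apply Theorem \ref{Thm:transfer}(3).
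\end{proof}

\subsection{The characterization}

\begin{theorem}\label{Thm:main}
The following are equivalent.
\begin{enumerate}
\item $\cc$ is a sequential cardinal.
\item Every $C^{*}$-embedded subset of a sequential space is $C$-embedded.
\item Every $C^{*}$-embedded subset of a first countable Tychonoff space is
$C$-embedded.
\item Every closed $C^{*}$-embedded subset of a zero-dimensional Moore space is
$C$-embedded.
\item $S^{(\omega)}$ is $C$-embedded in $X^{(\omega)}$.
\item Some sequentially continuous function $2^{\cc}\to\RR$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2). By Theorem \ref{Thm:BGJ} there is a diffuse submeasure on
$\cc$. Sequential spaces are adapted to it by Lemma \ref{Lem:adapted}, so
Proposition \ref{Prop:positive} applies.

That (2) implies (3) and (3) implies (4) is clear, and (4) implies (5) by
Theorem \ref{Thm:transfer}(1) and Lemma \ref{Lem:test}.

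(5) implies (6). The function with the constant value $n$ on the $n$th summand
of $S^{(\omega)}$ is continuous, so it extends over $X^{(\omega)}$. By Theorem
\ref{Thm:transfer}(3) there is a sequentially continuous $g:Q_{\omega}\to\RR$
with $g(z_{n})=n$. All the $z_{n}$ lie in $2^{\PP(\omega)}$, so the restriction
of $g$ to this copy of $2^{\cc}$ is unbounded.

(6) implies (1), because $2^{\cc}$ is compact.
\end{proof}

\subsection{The strength of ($\ast$) is that of a measurable cardinal}

The theorem of \cite{BDP} applies to all spaces of character less than $\cc$,
in a model in which $\cc$ is real-valued measurable. It is therefore a special
case of our first corollary.

\begin{corollary}\label{Cor:rvm}
If $\kappa\leq\cc$ is real-valued measurable, then every $C^{*}$-embedded
subset of a space of character less than $\kappa$ is $C$-embedded. In
particular, \textup{($\ast$)} holds.
\end{corollary}

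\begin{proof}
A $\kappa$-additive probability measure on $\PP(\kappa)$ which vanishes on
points is a diffuse submeasure. Use Lemma \ref{Lem:adapted}(2) and Proposition
\ref{Prop:positive}.
\end{proof}

We need three classical facts. Suppose that an uncountable cardinal $\kappa$
carries a proper $\kappa$-complete $\sigma$-saturated ideal containing the
singletons. Then $\kappa$ is weakly inaccessible, by Ulam's argument
(\cite[Chapter 10]{Jech}), and $\kappa$ is measurable in an inner model
(\cite{Solovay}). Finally, if $\kappa$ is measurable then adding $\kappa$
random reals makes $\kappa=\cc$ real-valued measurable (\cite{Solovay}).

\begin{corollary}
If \textup{($\ast$)} holds then some $\kappa\leq\cc$ is weakly inaccessible,
and measurable in an inner model. The theories
\textup{ZFC${}+{}$($\ast$)} and
\textup{ZFC${}+{}$``there is a measurable cardinal''} are equiconsistent.
\end{corollary}

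\begin{proof}
Assume ($\ast$). Theorems \ref{Thm:main} and \ref{Thm:BGJ} give a diffuse
submeasure on $\cc$. Let $\kappa$ be the least size of a family of null sets
whose union is not null, so that $\omega<\kappa\leq\cc$. Let
$\{N_{\xi}:\xi<\kappa\}$ be such a family, which we may take to be disjoint.
The sets $B\subseteq\kappa$ for which $\bigcup_{\xi\in B}N_{\xi}$ is null form
a proper ideal containing the singletons. It is $\kappa$-complete by the choice
of $\kappa$, and $\sigma$-saturated by Lemma \ref{Lem:facts}. The first two
facts above now give the first assertion, and with it one direction of the
second. The other direction follows from the third fact and Corollary
\ref{Cor:rvm}.
\end{proof}

A large continuum is not enough for ($\ast$). Recall that a \emph{Luzin set} is
an uncountable set of reals which meets each nowhere dense set in a countable
set.

\begin{corollary}
If there is a Luzin set of size $\cc$ then \textup{($\ast$)} fails. Hence
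\textup{($\ast$)} fails after the addition of $\lambda$ Cohen reals, for any
infinite $\lambda$ with $\lambda^{\omega}=\lambda$.
\end{corollary}

\begin{proof}
Under ($\ast$), a Luzin set $T$ of size $\cc$ would carry a diffuse submeasure
$\nu$. Cover the rationals by open intervals $U_{n}$ with
$\sum_{n}\nu(U_{n}\cap T)<\nu(T)$. The rest of $T$ is countable, hence null,
and this contradicts countable subadditivity. In the Cohen extension we have
$\cc=\lambda$, and the generic reals form a Luzin set.
\end{proof}

Adding supercompact many Cohen reals makes every normal Moore space metrizable
(\cite{DTW}). So, granted a supercompact cardinal, the normal Moore space
conjecture does not imply ($\ast$), and Cohen reals cannot replace random reals
in the theorem of \cite{BDP}.

\section{When $C$-embedded sets are $P$-embedded\label{Sec:P}}

Theorem \ref{Thm:transfer} also controls maps into Banach spaces. We use it
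first to separate $C$-embedding from $P$-embedding, and then to characterize
their coincidence.

\subsection{A counterexample when $\cc$ is not sequential}

The following lemma is Ulam's dichotomy for submeasures; compare
\cite{BalcarHusek}.

\begin{lemma}\label{Lem:Ulam}
If a cardinal $\lambda\leq2^{\cc}$ is sequential then so is $\cc$.
\end{lemma}

\begin{proof}
Let $\nu$ be a diffuse submeasure on $\lambda$. If a non-null set $A$ could not
be split into two non-null sets, then $\{B:\nu(A\smallsetminus B)=0\}$ would be
a countably complete free ultrafilter on $\lambda$, and there is none
(\cite[Chapter 12]{GJ}). So every non-null set contains infinitely many
disjoint non-null sets, and hence, by Lemma \ref{Lem:facts}, non-null sets of
arbitrarily small submeasure.

For $n\in\omega$, a maximal disjoint family of non-null sets of submeasure less
than $2^{-n}$ is countable, and it covers $\lambda$ up to a null set. Thus
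there is a map $\theta_{n}:\lambda\to\omega$ whose fibers have submeasure less
than $2^{-n}$. The map $\theta=(\theta_{n}):\lambda\to\omega^{\omega}$ has null
fibers, so $B\mapsto\nu(\theta^{-1}[B])$ is a diffuse submeasure on
$\omega^{\omega}$.
\end{proof}

\begin{proposition}\label{Prop:notP}
If $\cc$ is not sequential then some zero-dimensional Moore space has a closed
$C$-embedded subset which is not $P^{\omega_{1}}$-embedded.
\end{proposition}

\begin{proof}
Let $T$ be the set of all functions $v:\omega_{1}\to\RR$, let $Z=\RR^{T}$, and
define $x_{\alpha}\in Z$ by $x_{\alpha}(v)=v(\alpha)$. Let $(X,S)$ be the Moore
pair of $Z$ and $(x_{\alpha})_{\alpha\in\omega_{1}}$. Any prescribed values at
the $x_{\alpha}$ are attained by a coordinate projection, so $S$ is
$C$-embedded by Theorem \ref{Thm:transfer}(3).

Suppose that the map $S\to\ell_{1}(\omega_{1})$ with value $\delta_{\alpha}$ on
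$S_{\alpha}$ extends over $X$. Theorem \ref{Thm:transfer}(2) gives a
sequentially continuous $g:Z\to\ell_{1}(\omega_{1})$ with
$g(x_{\alpha})=\delta_{\alpha}$. Let $Z_{0}$ be the set of points of $Z$ with
countable support. It is a Fr\'{e}chet space (\cite{Noble}), so $g$ is
continuous on it. Hence the sets
\[
O_{\alpha}=\{z\in Z_{0}:\|g(z)-\delta_{\alpha}\|<1\},\quad\alpha\in\omega_{1},
\]
are open in $Z_{0}$, and they are pairwise disjoint.

Each of them is nonempty. Indeed, the function
$A\mapsto\|g(\chi_{A}x_{\alpha})-\delta_{\alpha}\|$ is sequentially continuous
on $2^{T}$, and so it is continuous by Lemma \ref{Lem:Ulam}. It vanishes at
$A=T$, and is therefore less than $1$ at some finite $A$. But $Z_{0}$ is dense
in a product of lines, so it has no uncountable disjoint family of nonempty
open sets. This is a contradiction.
\end{proof}

\subsection{The characterization for uncountable weights}

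\begin{theorem}\label{Thm:P}
The following are equivalent for an uncountable cardinal $\kappa$, and they
imply that $\cc$ is sequential.
\begin{enumerate}
\item There is a sequentially continuous $W:Q_{\kappa}\to\ell_{1}(\kappa)$ with
$W(z_{\alpha})=\delta_{\alpha}$ for all $\alpha\in\kappa$.
\item Every $C^{*}$-embedded subset of a sequential space is
$P^{\kappa}$-embedded.
\item Every closed $C$-embedded subset of a zero-dimensional Moore space is
$P^{\kappa}$-embedded.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3). Assume (3). Then $\cc$ is sequential by Proposition
\ref{Prop:notP}, so $S^{(\kappa)}$ is $C$-embedded in $X^{(\kappa)}$ by Lemma
\ref{Lem:test} and Theorem \ref{Thm:main}. Hence the map with value
$\delta_{\alpha}$ on the $\alpha$th summand extends over $X^{(\kappa)}$, and
Theorem \ref{Thm:transfer}(2) gives (1).

Assume (1). We first observe that $\cc$ is sequential. The map
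$2^{\PP(\omega)}\to Q_{\kappa}$ which sends $z$ to $(A\mapsto z(A\cap\omega))$
is continuous, and it carries each $z_{n}$ to the point of the same name.
Follow it by $W$, and then by a continuous function $\ell_{1}(\kappa)\to\RR$
with value $n$ at $\delta_{n}$ for each $n\in\omega$. The result verifies
condition (6) of Theorem \ref{Thm:main}.

Now let $S$ be $C^{*}$-embedded in a sequential space $X$, so that $S$ is in
fact $C$-embedded. Let $f$ map $S$ continuously into a Banach space $L$ of
density at most $\kappa$. Choose a base
$\{V_{n,\alpha}:n\in\omega,\ \alpha\in\kappa\}$ of $L$, with empty members
allowed, which is a discrete family for each fixed $n$. Choose continuous
$u_{n}:L\to\II$ with cozero set $\bigcup_{\alpha}V_{n,\alpha}$. For
$A\subseteq\kappa$ choose a continuous $b_{n,A}:L\to\II$ with the constant
value $\chi_{A}(\alpha)$ on each $V_{n,\alpha}$. Extend $u_{n}\circ f$ and
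$b_{n,A}\circ f$ to continuous functions $U_{n},F_{n,A}:X\to\II$, and put
\[
G_{n}(x)=W\bigl((F_{n,A}(x))_{A\subseteq\kappa}\bigr).
\]
Each $G_{n}$ is sequentially continuous, hence continuous, and
$G_{n}(s)=\delta_{\alpha}$ whenever $s\in S$ and $f(s)\in V_{n,\alpha}$. Thus
$\theta=(U_{n},G_{n})_{n}$ maps $X$ continuously into the metrizable space
$K=(\II\times\ell_{1}(\kappa))^{\omega}$.

We claim that $\theta(s_{k})\to\theta(s)$ implies $f(s_{k})\to f(s)$, for
$s_{k},s\in S$. Suppose $f(s)\in V_{n,\alpha}$. Then $U_{n}(s_{k})>0$ for large
$k$, so $f(s_{k})\in V_{n,\alpha_{k}}$ for some $\alpha_{k}$. Since
$\delta_{\alpha_{k}}=G_{n}(s_{k})\to\delta_{\alpha}$, we have
$\alpha_{k}=\alpha$ for large $k$, and the claim follows.

By the claim, $f=f_{0}\circ\theta$ on $S$ for a continuous
$f_{0}:\theta[S]\to L$. As $L$ is complete, $f_{0}$ extends to a continuous map
$f_{1}$ on a $G_{\delta}$ subset of $K$ (\cite[4.3.20]{Engelking}). Write the
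complement of this subset as $\bigcup_{j\in\omega}K_{j}$, with each $K_{j}$
closed. The zero set $\theta^{-1}[K_{j}]$ misses the $C$-embedded set $S$, so
there is a continuous $v_{j}:X\to\II$ which is $1$ on the former and $0$ on the
latter (\cite[1.18]{GJ}). Let
\[
\theta'=(\theta,(v_{j})_{j}):X\to K\times\II^{\omega},\qquad
C=\theta'[X]\cap(K\times\{0\}).
\]
The set $C$ is closed in the metrizable space $\theta'[X]$, it contains
$\theta'[S]$, and the first coordinates of its points lie in the domain of
$f_{1}$. By Dugundji's theorem (\cite{Dugundji}), the continuous map
$(y,0)\mapsto f_{1}(y)$ on $C$ extends over $\theta'[X]$. Its composition with
$\theta'$ extends $f$, and (2) is proved.
\end{proof}

The Product Measure Extension Axiom, PMEA, states that for every $\kappa$ the
usual product measure on $2^{\kappa}$ extends to a $\cc$-additive measure
defined on all subsets of $2^{\kappa}$.

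\begin{corollary}
Under PMEA, every $C^{*}$-embedded subset of a sequential space is
$P$-embedded.
\end{corollary}

\begin{proof}
Let $\kappa$ be uncountable, and let $\mu$ be such a measure on
$2^{\kappa}=\PP(\kappa)$. The natural map $Q_{\kappa}\to L^{1}(\mu)$ is
sequentially continuous by dominated convergence, and the images of the
$z_{\alpha}$ are at mutual distance $1/2$. By Dugundji's theorem, some
continuous map $L^{1}(\mu)\to\ell_{1}(\kappa)$ sends them to the
$\delta_{\alpha}$. So condition (1) of Theorem \ref{Thm:P} holds.
\end{proof}

For closed subsets of normal first countable spaces, this corollary is Nyikos's
theorem that such spaces are collectionwise normal under PMEA (\cite{Nyikos}).

\section{Discrete-valued functions\label{Sec:disc}}

Kulesza, Levy and Nyikos used Martin's Axiom to construct a metric space with a
subset from which all continuous maps into $2$ extend, but not all continuous
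maps into the discrete space $\omega$ (\cite{KLN}). Here no hypothesis is
necessary. An arc can take over the work of $M$, and the relevant statement
about sequential continuity is a theorem of ZFC.

\subsection{An absolute metrizable example}

Let $Z\subseteq2^{\II}$ be the space of Borel subsets of $\II$.

\begin{lemma}\label{Lem:finite}
Every sequentially continuous $g:Z\to\omega$ has finite range.
\end{lemma}

\begin{proof}
Any sequence of countable sets has a subsequence converging to a countable set,
so $g$ takes only finitely many values on countable sets. It is thus enough to
find, for a given $B\in Z$, a countable $C$ with $g(C)=g(B)$.

Call a pair $(s,C)$ \emph{good} if $0\leq s\leq2$, $C$ is a countable subset of
$B\cap[0,s)$, and the set $B(s,C)=C\cup(B\cap[s,\infty))$ satisfies
$g(B(s,C))=g(B)$. The pair $(0,\emptyset)$ is good. Let $(s,C)$ be good with
$s<2$, and put $C'=C\cup(B\cap\{s\})$. The sets $B(s+1/k,C')$ converge to
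$B(s,C)$, so $(s+1/k,C')$ is good for large $k$. Next let $(s_{k},C_{k})$ be a
sequence of good pairs, increasing in both entries. The sets $B(s_{k},C_{k})$
converge to $B(\sup_{k}s_{k},\bigcup_{k}C_{k})$, so the limit pair is good.

If no good pair had first entry $2$, these two steps would produce a strictly
increasing $\omega_{1}$-sequence of reals. Hence some pair $(2,C)$ is good, and
$g(C)=g(B)$.
\end{proof}

\begin{theorem}
There is a metrizable space $X$ of cardinality $\cc$ with a countably infinite
closed discrete subset $S$ such that every map $S\to2$ extends to a continuous
map $X\to2$, while no unbounded map $S\to\omega$ extends to a continuous map
$X\to\omega$.
\end{theorem}

\begin{proof}
Let $\pi:Y_{Z}\to Z$ be as in Subsection \ref{Sub:transfer}, and note that
$|Y_{Z}|=|Z|=\cc$. Embed the metrizable space $Y_{Z}$ in a normed space $N$,
and put
\[
X=\bigl\{\bigl((1-t)y,\ t\delta_{\pi(y)}\bigr):y\in Y_{Z},\ t\in\II\bigr\}
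\subseteq N\times\ell_{1}(Z).
\]
Let $p:X\to Z$ send the displayed point to $\pi(y)$. This map is well defined,
since the second coordinate determines $t$, and it also determines $\pi(y)$
unless $t=0$, in which case the first coordinate is $y$. The map is locally
constant where $t>0$. If points with parameters $(y_{k},t_{k})$ converge to
$(y,0)$, then $t_{k}\to0$, so $y_{k}\to y$ and $\pi(y_{k})\to\pi(y)$. Thus $p$
is continuous.

For $A\subseteq\omega$ let $c_{A}=\sum_{k\in A}2\cdot3^{-k-1}$. The sets
$B_{n}=\{c_{A}:n\in A\subseteq\omega\}$ are distinct and compact, so
$S=\{(0,\delta_{B_{n}}):n\in\omega\}$ is an infinite closed discrete subset of
$X$. For each $A\subseteq\omega$, the continuous map
$x\mapsto\chi_{p(x)}(c_{A})$ takes the value $\chi_{A}(n)$ at
$(0,\delta_{B_{n}})$. Hence every map $S\to2$ extends.

Finally, let $F:X\to\omega$ be continuous, and define $g(B)=F(0,\delta_{B})$
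for $B\in Z$. Since $F$ is constant on the segment from $(y,0)$ to
$(0,\delta_{\pi(y)})$, we have $g(\pi(y))=F(y,0)$. So $g\circ\pi$ is continuous
and $g$ is sequentially continuous. By Lemma \ref{Lem:finite}, $F$ is bounded
on $S$.
\end{proof}

\end{document}
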